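\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Exponentially long energy conservation for Gauss methods]{Energy conservation over exponentially long times without a CFL condition for Gauss methods applied to the cubic Schr\"odinger equation}
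\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symplectic Runge--Kutta methods nearly conserve the energy of analytic Hamiltonian ODEs over exponentially long times. The known substitutes for nonlinear PDEs require small data, a CFL condition, or the assumption that the numerical solution stays smooth. We remove all three requirements for the Gauss methods, the midpoint rule included, applied to the defocusing cubic Schr\"odinger equation with a localised potential on $\R^3$. For Gevrey data of any size, and with no frequency cut-off, the $s$-stage method conserves the energy up to $h^{2s-\eps}$ for times $\exp(h^{-c})$. The same holds in the focusing case for radial solutions that remain bounded in $H^1$. We deduce that ground states are stable under the numerical flow on this time scale.
\end{abstract}

\maketitle

\section{Introduction}

We consider the time discretisation, by Gauss--Legendre Runge--Kutta methods, of the Gross--Pitaevskii equation
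\begin{equation}\label{eq:nls}
i\partial_tu=-\Delta u+Vu+\lambda|u|^2u,\qquad u(0,x)=u^0(x),\qquad x\in\R^3.
\end{equation}
Here $V$ is a real, smooth and localised potential of any size and sign, and the equation is \emph{defocusing} for $\lambda=1$ and \emph{focusing} for $\lambda=-1$. Its solutions conserve the energy and the mass
\[
\Hc(u)=\int_{\R^3}|\nabla u|^2+V|u|^2+\frac\lambda2|u|^4\dd x,\qquad \Nc(u)=\int_{\R^3}|u|^2\dd x .
\]
If $-\Delta+V$ has a negative eigenvalue, then \eqref{eq:nls} has standing waves, so the nonlinearity need not become weak as time grows.

In finite dimensions, a symplectic method with step size $h$ nearly conserves an analytic Hamiltonian for times $e^{c/h}$, as long as the numerical solution stays in a compact set. This is the theorem of Benettin \& Giorgilli \cite{BG} (see \cite[Chapter IX]{HLW}). It requires the product of $h$ and the highest frequency to be small, which never happens for \eqref{eq:nls}. Hairer \cite{Hairer} singles out fully nonlinear problems where this product is not small as a major challenge of the subject.

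The results for PDEs, many of which are surveyed in \cite{GHL}, are of three kinds. Normal forms and modulated Fourier expansions treat small solutions under non-resonance conditions \cite{CHL,FGP,GL}. Modified energies that are uniform in the spatial discretisation were constructed for splitting methods by Faou \& Gr\'ebert \cite{FG} (see also \cite{BFG}), and for the midpoint rule by Faou, Maierhofer \& Schratz \cite{FMS}. They reach times $h^{-N}$ under a CFL condition that becomes more severe as $N$ grows. Finally, Wulff \& Oliver \cite{WO} need no CFL condition and find an exponentially accurate modified Hamiltonian for one step of a symplectic A-stable Runge--Kutta method on Gevrey data. This gives long-time conservation only if the numerical solution is known to stay bounded in a Gevrey space, and the theory supplies no such bound. Outside these three groups, the CFL condition is avoided for a linear equation in \cite{DF}, and a filtered splitting method is controlled for all times in \cite{CS}, in a regime where every solution scatters.

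Here we prove an unconditional result of Benettin--Giorgilli type. For the defocusing equation with Gevrey data of any size, every $\eps>0$ and all sufficiently small $h$, the $s$-stage Gauss method satisfies
\[
|\Hc(u^n)-\Hc(u^0)|\le h^{2s-\eps}\qquad\text{for}\quad nh\le\exp(h^{-c}),
\]
where $c>0$ depends only on $s$, $\eps$ and the Gevrey index. All frequencies are retained and no step size is excluded. To our knowledge this is the first such result for a Runge--Kutta method and large solutions of a nonlinear Hamiltonian PDE.

The starting point is the key idea of \cite{FMS}: one step of the method is a unitary linear flow composed with a near-identity map in which the nonlinearity is filtered by resolvents. In \cite{FMS} this form gives access to the backward error analysis of splitting methods. We use it to show that the numerical solution stays smooth, in two steps.
\begin{itemize}
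\item[(i)] The numerical linear flow disperses poorly. A wave of frequency $\xi$ moves at a speed of order $|\xi|/M$, where $M=(1+h|\xi|^2)^2$, so the highest frequencies are almost at rest. The split form shows, however, that the nonlinearity acts on this wave with strength $1/M$. The two factors cancel, and crossing a lump of mass has an effect of order $1/|\xi|$ only.
\item[(ii)] Fast waves cross the mass of the solution essentially once, by a discrete continuity equation. Slow waves could be accompanied by a moving lump, and we exclude this by a discrete Morawetz estimate.
\end{itemize}
Frequencies above $h^{-\eps}$ therefore stay exponentially small, and the classical theory applies to the others. Several tools come from the analysis of the continuous equation. Regularity of non-scattering solutions was derived from Duhamel's formula and time-integrable decay by Tao \cite{Tao}. The crossing argument is an elementary relative of the bilinear virial identities of Planchon \& Vega \cite{PV}, and the interaction Morawetz functional is that of Colliander et al.\ \cite{CKSTT}.

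The whole space is essential to the proof, because high frequencies must be able to leave. We make no claim about bounded domains or spatial grids. In the focusing case we need radial symmetry and, as in finite dimensions, a bound on the solution in the energy space.

Section~\ref{sec:setting} introduces the methods and the function spaces. In Section~\ref{sec:split} we write Gauss methods in split form and estimate the resulting kernels. Section~\ref{sec:mass} controls the mass met by a high-frequency wave. Our main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:energy}. Section~\ref{sec:appl} applies it to the stability of ground states.

\section{Problem setting and notation}\label{sec:setting}

\subsection{Gauss methods}
Put $A=-\Delta$, $f(u)=Vu+\lambda|u|^2u$ and $X(u)=-i(Au+f(u))$. The $s$-stage Gauss method defines $u^{n+1}=\varphi_h(u^n)$ through stage values $W^n=(W^n_1,\dots,W^n_s)$:
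\begin{equation}\label{eq:rk}
W^n_i=u^n+h\sum_{j=1}^sa_{ij}X(W^n_j),\qquad u^{n+1}=u^n+h\sum_{j=1}^sb_jX(W^n_j).
\end{equation}
The case $s=1$ is the midpoint rule. We write $\sfa=(a_{ij})$, $\sfb=(b_j)$ and $\one=(1,\dots,1)^T$. The map $f$ acts on $W^n$ componentwise, and the norm of $W^n$ is the largest norm of a component.

We use the following standard facts \cite{HW,HLW}. The method has order $2s$, the weights $b_j$ are positive with sum $1$, and $b_ia_{ij}+b_ja_{ji}=b_ib_j$. The eigenvalues $\zeta_j$ of $\sfa$ have positive real parts, and the stability function is $\det(I+z\sfa)/\det(I-z\sfa)$. The quadratic relation between the coefficients implies that, for real $\phi\in W^{1,\infty}$,
\begin{equation}\label{eq:cont}
\int\phi\,\big(|u^{n+1}|^2-|u^n|^2\big)=2h\sum_jb_j\Re\int\phi\,\overline{W^n_j}X(W^n_j)=2h\sum_jb_j\int\nabla\phi\cdot\Im\big(\overline{W^n_j}\nabla W^n_j\big).
\end{equation}
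In particular $\Nc(u^n)=\Nc(u^0)$.

For $\mu\ge0$ set
\[
\sfK(\mu)=(I+i\mu\sfa)^{-1},\qquad \sfF(\mu)=\sfK(\mu)\one\sfb^T\sfK(\mu),\qquad R(\mu)=1-i\mu\,\sfb^T\sfK(\mu)\one .
\]
The formula for the stability function gives $R=e^{-i\vartheta}$ with
\[
\vartheta'(\mu)=\sum_j\frac{2\Re\zeta_j}{|1+i\mu\zeta_j|^2}\asymp(1+\mu)^{-2}.
\]
Since $\sfa$ is invertible, and since $\sfF$ and $\vartheta'$ are rational without poles on $[0,\infty)$,
\begin{equation}\label{eq:symb}
|(\mu\partial_\mu)^j\sfF(\mu)|+|(\mu\partial_\mu)^j\vartheta'(\mu)|\le C_j(1+\mu)^{-2},\qquad j\ge0.
\end{equation}
Let $\Theta(y)=\vartheta(y^2)$. Then $\Theta''$ is rational, $\Theta''(0)>0$, and $y^4\Theta''(y)$ has a negative limit at infinity. Hence there are $c>0$, $c_0\in(0,\frac12)$ and an integer $\nu\ge2$, depending only on $s$, such that for $y\ge0$
\begin{equation}\label{eq:type}
|\Theta''(y)|\ge\frac{c}{(1+y)^4}\ \text{ if } y\notin\Big[2c_0,\frac1{2c_0}\Big],\qquad \sum_{j=2}^\nu|\Theta^{(j)}(y)|\ge c\ \text{ if } y\in\Big[\frac{c_0}2,\frac2{c_0}\Big].
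\end{equation}
When no argument is shown, $\sfK$, $\sfF$ and $R$ denote the Fourier multipliers $\sfK(hA)$, $\sfF(hA)$ and $R(hA)$.

\subsection{Assumptions and parameters}
Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$. We assume throughout:
\begin{itemize}
\item[(A1)] There are $\sigma\ge1$ and $C_0>0$ such that, for all multi-indices $\gamma$,
\[
\|\langle x\rangle^4\partial^\gamma V\|_\infty+\|\partial^\gamma u^0\|_2\le C_0^{|\gamma|+1}(\gamma!)^\sigma .
\]
\item[(A2)] Either $\lambda=1$, or $V$ and $u^0$ are radial.
\end{itemize}
We fix $B\ge\|u^0\|_{H^1}$ and $0<\alpha\le1/200$, and put
\begin{equation}\label{eq:param}
\ell=h^{-\alpha},\qquad \Lambda=\ell^{9/5},\qquad \beta=\min\Big(\frac{\alpha}{200\nu},\frac1{2\sigma}\Big),\qquad p=\frac2{1-2\beta}.
\end{equation}
Constants may depend on $s,\sigma,C_0,B,\alpha$. They never depend on $h$, on a frequency or on a number of steps. The step size is always small in terms of these constants.

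\subsection{Functional setting}
We cut frequency space into cubes of side $\ell$, as in the theory of modulation spaces \cite{WH}. Fix an even $\psi\in C_c^\infty((-\frac23,\frac23)^3)$ with $0\le\psi\le1$ whose integer translates sum to $1$. Let $\Box_k$ be the Fourier multiplier $\psi((\xi-k)/\ell)$. The indices $k,k_1,k_2,k_3$ always run over $\ell\Z^3$. On the support of this multiplier $|\xi|\ge|k|/3$. Thus
\begin{equation}\label{eq:bern}
\sum_k|k|^2\|\Box_kz\|_2^2\le9\|\nabla z\|_2^2,\qquad \|\Box_kz\|_{p_2}\le C\ell^{\frac3{p_1}-\frac3{p_2}}\|z\|_{p_1}\quad(p_1\le p_2),
\end{equation}
the second bound being Young's inequality. We define
\[
\omega_k=\exp\big((|k|/\Lambda)^\beta\big),\qquad \|z\|_Y=\sup_k\omega_k\|\Box_kz\|_\infty .
\]
The norm is of $L^\infty$ type, so that outgoing radiation does not accumulate in it. For fixed $\delta>0$ and $a>-3$, comparison with an integral gives
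\begin{equation}\label{eq:sum}
\sum_{k\ne0}|k|^a\omega_k^{-\delta}\le C\ell^{-3}\Lambda^{3+a}.
\end{equation}
We also need the majorants
\[
\Sc'[z]=\sum_{k\ne0}\omega_k^\beta|\Box_kz|,\qquad \Sc[z]=|\Box_0z|+\Sc'[z],\qquad \Vc=\sum_k\omega_k|\Box_kV| .
\]
By \eqref{eq:sum}, $\|\Sc[z]\|_\infty\le C\ell^3\|z\|_Y$.

\begin{lemma}\label{lem:data}
We have $\omega_k\|\Box_ku^0\|_2\le C\langle k\rangle^{-2}$ and $\|u^0\|_Y+\|\Vc\|_1+\|\Vc\|_\infty\le C$.
\end{lemma}

\begin{proof}
For $k\ne0$ let $\xi_i$ be a coordinate in which $k$ is largest. Take $\tilde\psi\in C_c^\infty((-\frac34,\frac34)^3)$ equal to $1$ on the support of $\psi$. The kernel of $\tilde\psi((\xi-k)/\ell)/\xi_i$ has $L^1$ norm at most $C/|k|$. Hence $\|\Box_kz\|_q\le C(C/|k|)^j\|\partial_i^jz\|_q$ for all $j$ and $q$. Using (A1) and optimising in $j$ gives
\[
\|\Box_ku^0\|_2+\|\Box_kV\|_1+\|\Box_kV\|_\infty\le Ce^{-c|k|^{1/\sigma}}.
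\]
The claims follow, since $\omega_k\le e^{|k|^\beta}$, $\beta<1/\sigma$, $\Box_0$ is bounded on every $L^q$, and $\|\Box_ku^0\|_\infty\le C|k|^{3/2}\|\Box_ku^0\|_2$ for $k\ne0$.
\end{proof}

\subsection{Estimating the nonlinearity}
The next lemma rests on a convexity inequality that is familiar from Gevrey normal form theory (cf.\ \cite{Bourgain}).

\begin{lemma}\label{lem:prod}
Let $z\in H^3$ with $\|z\|_Y<\infty$. For each $k$ there is a function $f_k(z)$ such that $\Box_kf(z)=\Box_kf_k(z)$ and, pointwise,
\begin{equation}\label{eq:prod}
\omega_k|f_k(z)|\le C\|z\|_Y\big(\Sc[z]^2+\Vc\big).
\end{equation}
In particular $\|f(z)\|_Y\le C(1+\ell^6\|z\|_Y^2)\|z\|_Y$.
\end{lemma}

\begin{proof}
In the expansion of $|z|^2z$, keep only the terms $\Box_{k_1}z\,\overline{\Box_{k_2}z}\,\Box_{k_3}z$ with $|k_1-k_2+k_3-k|\le4\ell$. The others are annihilated by $\Box_k$. For $0\le x_2,x_3\le x_1$, concavity gives
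\[
(x_1+x_2+x_3)^\beta\le x_1^\beta+\beta x_1^{\beta-1}(x_2+x_3)\le x_1^\beta+\beta x_2^\beta+\beta x_3^\beta .
\]
So if $|k_1|$ is the largest of the three frequencies, then $\omega_k\le C\omega_{k_1}\omega_{k_2}^\beta\omega_{k_3}^\beta$. For given $k,k_2,k_3$ there are boundedly many $k_1$. These terms therefore contribute at most $C\|z\|_Y\Sc[z]^2$. The same applies when $|k_2|$ or $|k_3|$ is largest. For $Vz$ keep the terms $\Box_{k_1}z\,\Box_{k_2}V$ with $|k_1+k_2-k|\le4\ell$, for which $\omega_k\le C\omega_{k_1}\omega_{k_2}$.
\end{proof}

\begin{lemma}\label{lem:S}
If $\|z\|_{H^1}\le B+1$ and $\|z\|_Y\le\ell$, then
\[
\|\Sc'[z]\|_p^2\le C\ell^{-6/5+16\beta},\qquad \|\Sc[z]\|_4^2\le C\ell^8 .
\]
\end{lemma}

\begin{proof}
Interpolation between $L^2$ and $L^\infty$ gives
\[
\|\Sc'[z]\|_p\le\ell^{2\beta}\sum_{k\ne0}\omega_k^{-\beta}\|\Box_kz\|_2^{1-2\beta}.
\]
Apply H\"older's inequality with exponents $2/(1-2\beta)$ and $2/(1+2\beta)$, and then \eqref{eq:bern} and \eqref{eq:sum}:
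\[
\|\Sc'[z]\|_p^2\le C\ell^{4\beta}\Big(\sum_{k\ne0}\omega_k^{-\beta}|k|^{-2\frac{1-2\beta}{1+2\beta}}\Big)^{1+2\beta}\le C\ell^{-3-2\beta}\Lambda^{1+10\beta}=C\ell^{-6/5+16\beta}.
\]
Since $2\le p\le4$, we obtain $\|\Sc[z]\|_p\le C$. Interpolating with $\|\Sc[z]\|_\infty\le C\ell^4$ gives the second bound.
\end{proof}

\section{Gauss methods as splitting methods}\label{sec:split}

For $s=1$ the decomposition below is that of \cite[Proposition 3.1]{FMS}. For general $s$, the resolvent form of the stage equations is standard (see e.g.\ \cite{WO}).

\begin{proposition}\label{prop:split}
Let $\|u\|_{H^1}\le B$ and $\|u\|_{H^3}\le\ell^5$. The stage equations in \eqref{eq:rk}, with $u^n=u$, are equivalent to
\begin{equation}\label{eq:stage}
W=\sfK\one u-ih\,\sfa\sfK f(W).
\end{equation}
They have a unique solution in a ball $\|W\|_{H^3}\le C\ell^5$, and
\begin{equation}\label{eq:split}
\varphi_h=R\circ\Psi^h,\qquad \Psi^h(u)=u-ihR^{-1}\sfb^T\sfK f(W).
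\end{equation}
Moreover,
\begin{equation}\label{eq:local}
\|X(W_j)\|_{H^1}\le C\ell^{15},\qquad \|W_j-u\|_{H^1}+\|\varphi_h(u)-u\|_{H^1}\le Ch\ell^{15}\le1 .
\end{equation}
If $\|\sfK\one u\|_Y\le\ell^2$, then $\|W\|_Y\le2\|\sfK\one u\|_Y$. If $V$ and $u$ are radial, so is $\varphi_h(u)$.
\end{proposition}

\begin{proof}
The stage equations read $(I+ih\sfa A)W=\one u-ih\sfa f(W)$, which is \eqref{eq:stage}. It follows that $AW+f(W)=\sfK(\one Au+f(W))$, and inserting this in \eqref{eq:rk} gives \eqref{eq:split}. The space $H^3$ is an algebra, $\sfK$ is bounded on it, and $h\ell^{10}\to0$. So the right side of \eqref{eq:stage} is a contraction on a ball of radius $C\ell^5$. This gives existence, uniqueness, \eqref{eq:local} and the claim on symmetry.

By partial fractions, $R$ and the entries of $\sfK$ are linear combinations of the identity and of powers of the operators $(1+ih\zeta_jA)^{-1}$. Such an operator has the kernel $we^{-\sqrt w|x|}/(4\pi|x|)$ with $w=(ih\zeta_j)^{-1}\notin(-\infty,0]$, whose $L^1$ norm does not depend on $h$. Hence
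\begin{equation}\label{eq:Ybound}
\sfK,\ \sfF\ \text{and}\ R\ \text{are bounded for}\ \|\cdot\|_Y,\ \text{uniformly in}\ h.
\end{equation}
If $\|W\|_Y\le2\ell^2$, Lemma~\ref{lem:prod} now gives $\|h\sfa\sfK f(W)\|_Y\le Ch\ell^{10}\|W\|_Y\le\frac12\|W\|_Y$. So the fixed-point iterates started at $\sfK\one u$ have $Y$ norm at most $2\|\sfK\one u\|_Y$. They converge in $H^3\subset L^\infty$, and the limit obeys the same bound.
\end{proof}

The numerical solution is always understood to be the one given by this proposition. Iterating \eqref{eq:split} and inserting the result in \eqref{eq:stage} yields
\begin{align}
u^n&=R^nu^0-ih\sum_{m<n}R^{n-1-m}\,\sfb^T\sfK f(W^m),\label{eq:duhu}\\
W^n&=\sfK\one R^nu^0-ih\sum_{m<n}\sfF R^{n-1-m}f(W^m)-ih\,\sfa\sfK f(W^n).\label{eq:duhW}
\end{align}
In \eqref{eq:duhW} the filter $\sfK$ occurs twice, through $\sfF$. This is the source of the factor $1/M$ below.

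Let $|k|\ge\Lambda$, and let $G_k^j$, $j\ge0$, be the matrix-valued convolution kernel of $\Box_k\sfF R^j$. Put
\[
M=(1+h|k|^2)^2,\qquad v=2\vartheta'(h|k|^2)\,k,\qquad\text{so that}\quad |v|\asymp\frac{|k|}M\le Ch^{-1/2}.
\]
Call $k$ \emph{degenerate} if $c_0\le h^{1/2}|k|\le1/c_0$. For $\kappa\ge1$ define
\[
d_k(\kappa)=\begin{cases}\min\big(\kappa^{-1},\,h^{-1/2}\kappa^{-1-1/\nu}\big)&\text{if $k$ is degenerate},\\ \kappa^{-3/2}&\text{otherwise}.\end{cases}
\]
The second expression never exceeds the first.

\begin{lemma}\label{lem:kernel}
Let $|k|\ge\Lambda$, $t=jh$, $\tau=\ell^2t/M$ and $r=(1+\tau)/\ell$. Then
\begin{equation}\label{eq:kernel}
|G^j_k(x)|\le C\,\frac{\ell^3}M\,d_k(1+\tau)\,\Big\langle\frac{x-tv}r\Big\rangle^{-10}.
\end{equation}
Consequently, with $q=1/(2\beta)$,
\begin{equation}\label{eq:kernelq}
h\sum_{j\ge0}\|G_k^j\|_q\le C\ell\,h^{-3\nu\beta}.
\end{equation}
\end{lemma}

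\begin{proof}
Write $\theta(\xi)=\vartheta(h|\xi|^2)$. By \eqref{eq:symb}, for $|\xi|\asymp|k|$,
\[
|\partial^\gamma\theta(\xi)|\le C_\gamma hM^{-1}|k|^{2-|\gamma|}\quad(|\gamma|\ge1),\qquad |\partial^\gamma_\xi\sfF(h|\xi|^2)|\le C_\gamma M^{-1}|k|^{-|\gamma|}.
\]

\noindent\emph{(i) Localisation.} The substitution $\xi=k+\ell\eta$ gives
\[
|G_k^j(x)|=\frac{\ell^3}M\Big|\int e^{i(\ell(x-tv)\cdot\eta-\tau P(\eta))}a(\eta)\dd\eta\Big|,
\]
where $a$ is supported in $[-1,1]^3$ and all derivatives of $a$ and $P$ are uniformly bounded there. Thus $|G^j_k|\le C\ell^3/M$. For $|x-tv|\ge C_1r$ with $C_1$ large, twelve integrations by parts give $|G_k^j(x)|\le C\ell^3M^{-1}(\ell|x-tv|)^{-12}$, which implies \eqref{eq:kernel} in that region. It remains to prove $\|G^j_k\|_\infty\le C\ell^3M^{-1}d_k(1+\tau)$ for $\tau\ge1$.

\smallskip\noindent\emph{(ii) Decay.} Let $\chi\in C_c^\infty((-3,3))$ equal $1$ on $[-2,2]$. Then $G^j_k=\Box_k\tilde G$ with the radial kernel
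\[
\tilde G(x)=\frac1{2\pi^2}\int\frac{\sin(\rho|x|)}{\rho|x|}\,e^{-ij\theta(\rho)}\,\chi\Big(\frac{\rho-|k|}\ell\Big)\sfF(h\rho^2)\,\rho^2\dd\rho ,
\]
so it suffices to bound $\tilde G$. On the support of the integrand, $j\theta'(\rho)=t|v|(1+O(\ell/|k|))$.

Suppose $|x|\le t|v|/2$. Write $\sin(\rho|x|)/(\rho|x|)$ as the mean of $e^{i\rho y}$ over $y\in[-|x|,|x|]$. In the variable $(\rho-|k|)/\ell$, the phase $\rho y-j\theta(\rho)$ has first derivative of size $\ell t|v|\asymp\tau|k|/\ell$, and its higher derivatives are $O(\tau)$. Two integrations by parts give
\[
|\tilde G(x)|\le C\,\frac{|k|^2\ell}M\Big(\frac{\tau|k|}\ell\Big)^{-2}=C\,\frac{\ell^3}M\,\tau^{-2}.
\]

Suppose $|x|\ge t|v|/2$. The amplitude $\chi\sfF\rho$ has total variation at most $C|k|/M$. Hence
\[
|\tilde G(x)|\le\frac{C|k|}{Mt|v|}\,\mathcal I\le C\,\frac{\ell^3}{M\tau}\,\frac{\mathcal I}\ell,\qquad \mathcal I=\sup_{y,J}\Big|\int_Je^{i(\rho y-j\theta(\rho))}\dd\rho\Big|,
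\]
where $y\in\R$ and $J$ runs over the subintervals of $[|k|-3\ell,|k|+3\ell]$. Always $\mathcal I\le6\ell$. Recall that $\theta(\rho)=\Theta(h^{1/2}\rho)$. If $k$ is not degenerate, \eqref{eq:type} gives $|j\theta''|\ge c\tau/\ell^2$, so $\mathcal I\le C\ell\tau^{-1/2}$ by van der Corput's lemma \cite[Chapter VIII]{Stein}. If $k$ is degenerate, cut $[c_0/2,2/c_0]$ into finitely many intervals, on each of which one of $|\Theta''|,\dots,|\Theta^{(\nu)}|$ is bounded below. The same lemma gives $\mathcal I\le Ch^{-1/2}j^{-1/\nu}\le Ch^{-1/2}\tau^{-1/\nu}$. This proves \eqref{eq:kernel}.

\smallskip\noindent\emph{(iii) Summation.} By \eqref{eq:kernel}, $\|G^j_k\|_q\le C\ell^3M^{-1}d_k(1+\tau)(1+\tau)^{6\beta}$. The right side decreases with $\tau$, and $\tau$ advances in steps of $h\ell^2/M\le1$. Since $6\beta<1/\nu$, splitting the integral at $\kappa=h^{-\nu/2}$ gives
\[
h\sum_j\|G_k^j\|_q\le C\ell\Big(1+\int_1^\infty d_k(\kappa)\kappa^{6\beta}\dd\kappa\Big)\le C\ell\,h^{-3\nu\beta}.\qedhere
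\]
\end{proof}

\section{The mass met by a high-frequency wave}\label{sec:mass}

\begin{definition}
An integer $N\ge0$ is \emph{admissible} if $u^0,\dots,u^N$ are defined and satisfy $\|u^n\|_{H^1}\le B$ and $\|u^n\|_{H^3}\le\ell^5$.
\end{definition}

The integer $0$ is admissible. If $N$ is admissible, Proposition~\ref{prop:split} defines $W^N$ and $u^{N+1}$, and both have $H^1$ norm at most $B+1$. In this section $N$ is admissible, and $I$ is any set of consecutive integers in $[0,N]$, with $|I|$ elements.

\subsection{Flux through a moving plane}

\begin{lemma}\label{lem:flux}
Let $y_*,v\in\R^3$, $v\ne0$, $y_m=y_*+mhv$ and $r\ge h|v|$. Then
\[
h\sum_{m\in I}\int\Big\langle\frac{y-y_m}r\Big\rangle^{-2}|u^m(y)|^2\dd y\le C\,\frac{r+h|I|}{|v|}.
\]
\end{lemma}

\begin{proof}
Let $\phi_m(y)=\arctan\big(\frac{v}{|v|}\cdot\frac{y-y_m}r\big)$. Since $h|v|\le r$,
\[
\phi_m-\phi_{m+1}\ge c\,\frac{h|v|}r\Big\langle\frac{y-y_m}r\Big\rangle^{-2}.
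\]
On the other hand,
\[
\int(\phi_m-\phi_{m+1})|u^m|^2=\int\phi_m|u^m|^2-\int\phi_{m+1}|u^{m+1}|^2+\int\phi_{m+1}\big(|u^{m+1}|^2-|u^m|^2\big).
\]
The last integral is $O(h/r)$ by \eqref{eq:cont}. Summed over $I$, the first two telescope to at most $\pi\Nc(u^0)$.
\end{proof}

\subsection{Absence of lumps far from the potential}
The next lemma is the only place where (A2) is used.

\begin{lemma}\label{lem:mor}
With $L=h^{-1/4}$,
\[
h\sum_{m\in I}\int_{|x|>L}|u^m|^4\dd x\le C\big(1+h^{1/5}\,h|I|\big).
\]
\end{lemma}

\begin{proof}
In the radial case, Strauss' inequality $|u(x)|\le C|x|^{-1}\|u\|_{H^1}$ \cite{Strauss} bounds each integral by $CL^{-2}$. So let $\lambda=1$. With $J=\Im(\bar z\nabla z)$, the functional of \cite{CKSTT},
\[
\Mc(z)=\iint\frac{x-y}{|x-y|}\cdot J(x)\,|z(y)|^2\dd x\dd y,
\]
is a bounded real quartic form on $H^1$. Let $\mathsf Q(x)\ge0$ be the Hessian matrix of $|x|$. The local conservation laws of the free equation and $\Delta^2|x|=-8\pi\delta_0$ give, for $z\in H^3$,
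\begin{align*}
D\Mc(z)[i\Delta z]=4\pi\|z\|_4^4+2\iint\Big(&\nabla\bar z(x)\cdot\mathsf Q(x-y)\nabla z(x)\,|z(y)|^2\\
&-J(x)\cdot\mathsf Q(x-y)J(y)\Big)\dd x\dd y\ \ge\ 4\pi\|z\|_4^4 .
\end{align*}
The inequality follows from the Cauchy--Schwarz inequality and the symmetry in $x,y$.

Let $\chi_L=\chi(\cdot/L)$, where now $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ for $|x|\le\frac12$ and $\chi=1$ for $|x|\ge1$. Let $w=W^m_j$ and $z=\chi_Lw$. Then
\[
\chi_LX(w)=i\Delta z-i|w|^2z-ie,\qquad e=Vz+2\nabla\chi_L\cdot\nabla w+(\Delta\chi_L)w,
\]
and $\|e\|_{H^1}\le CL^{-1}\|w\|_{H^2}\le Ch^{1/5}$. The variation $-i|w|^2z$ leaves $|z|^2$ unchanged and changes $J$ by
\[
-|z|^2\nabla|w|^2=-\tfrac12\nabla\big(\chi_L^2|w|^4\big)+\tfrac12|w|^4\nabla\chi_L^2 .
\]
The first term contributes $\iint|x-y|^{-1}(\chi_L^2|w|^4)(x)|z(y)|^2\ge0$ to the derivative of $\Mc$, and the second contributes $O(L^{-1})$. Hence $\Mc_L(w):=\Mc(\chi_Lw)$ satisfies
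\[
D\Mc_L(w)[X(w)]\ge4\pi\|\chi_Lw\|_4^4-Ch^{1/5}.
\]
By \eqref{eq:rk}, \eqref{eq:local} and $h\ell^{30}\le h^{1/5}$,
\begin{align*}
\Mc_L(u^{m+1})-\Mc_L(u^m)&=h\sum_jb_jD\Mc_L(W_j^m)[X(W_j^m)]+O(h^2\ell^{30})\\
&\ge4\pi h\|\chi_Lu^m\|_4^4-Ch\cdot h^{1/5}.
\end{align*}
Summing over $I$ and using $|\Mc_L(u^m)|\le C$ completes the proof.
\end{proof}

\subsection{Integration along rays}
For a sequence $g=(g^m)$ of nonnegative functions put
\[
\Jc^n_k[g]=\sup_x\ h\sum_{m<n}\big(|G_k^{n-1-m}|*g^m\big)(x).
\]

\begin{proposition}\label{prop:ray}
Let $g^m=|\Box_0u^m|^2+\Vc$. For $n\le N$ and $|k|\ge\Lambda$ we have $\Jc_k^n[g]\le C\ell^{-1/10}$.
\end{proposition}

\begin{proof}
Fix $x$ and set $y_m=x-(n-1-m)hv$. For $\kappa=1,2,4,\dots$ put
\[
r_\kappa=\kappa/\ell,\qquad t_\kappa=\kappa M/\ell^2,\qquad I_\kappa=\{0\le m<n:\ \kappa\le1+\ell^2(n-1-m)h/M<2\kappa\}.
\]
Then $h|I_\kappa|\le2t_\kappa$ and $r_\kappa\ge h|v|$. By the Cauchy--Schwarz inequality, $|\Box_0u^m|^2$ is at most a constant times the convolution of $|u^m|^2$ with the modulus of the kernel of $\Box_0$. As $r_\kappa\ge1/\ell$, this convolution changes the weight $\langle\cdot/r_\kappa\rangle^{-10}$ only by a bounded factor. So by \eqref{eq:kernel} it suffices to bound
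\begin{equation}\label{eq:dyadic}
\ell\sum_\kappa\kappa\,d_k(\kappa)\Ac_\kappa,\qquad\text{where}\quad \Ac_\kappa=\frac h{t_\kappa}\sum_{m\in I_\kappa}\int\Big\langle\frac{y-y_m}{r_\kappa}\Big\rangle^{-10}\big(|u^m|^2+\Vc\big)\dd y .
\end{equation}
We claim that
\begin{align}
\Ac_\kappa&\le C\min(1,\kappa^2\ell^{-2}),\label{eq:A1}\\
\Ac_\kappa&\le C(\ell+M)/|k|,\label{eq:A2}\\
\Ac_\kappa&\le C\ell^{-2}\qquad\text{if }|k|>h^{-3/5}\text{ and }\kappa\le\ell^3.\label{eq:A3}
\end{align}

The bound \eqref{eq:A1} is H\"older's inequality, because $|u^m|^2+\Vc$ is bounded in $L^1\cap L^3$.

For every $y$ we have $h\sum_m\langle(y-y_m)/r_\kappa\rangle^{-10}\le Cr_\kappa/|v|$. Thus $\Vc$ contributes at most $Cr_\kappa/(t_\kappa|v|)\asymp\ell/|k|$ to $\Ac_\kappa$. By Lemma~\ref{lem:flux}, $|u^m|^2$ contributes at most $C(r_\kappa+t_\kappa)/(t_\kappa|v|)\asymp(\ell+M)/|k|$. This proves \eqref{eq:A2}.

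In the setting of \eqref{eq:A3} we have $r_\kappa\le\ell^2\le L$ and $t_\kappa\ge h^{-2/5}\ell^{-2}\ge h^{-1/5}$. The potential contributes $C\ell/|k|\le C\ell^{-2}$, as before. Since
\[
h\sum_m\sup_{|y|\le L}\Big\langle\frac{y-y_m}{r_\kappa}\Big\rangle^{-10}\le\frac{CL}{|v|},
\]
the mass in $|y|\le L$ contributes at most $CL/(t_\kappa|v|)\le CL\ell^2/|k|\le C\ell^2h^{7/20}$. By the Cauchy--Schwarz inequality in $y$ and $m$, and by Lemma~\ref{lem:mor}, the mass in $|y|>L$ contributes at most
\[
Cr_\kappa^{3/2}\Big(\frac h{t_\kappa}\sum_{m\in I_\kappa}\int_{|y|>L}|u^m|^4\Big)^{1/2}\le C\ell^3h^{1/10}.
\]
As $\alpha\le1/200$, this proves \eqref{eq:A3}. We now estimate \eqref{eq:dyadic} in three cases.

\smallskip\noindent\emph{(i) $k$ is degenerate.} Here $\Ac_\kappa\le C\ell h^{1/2}$ by \eqref{eq:A2}, and $\sum_\kappa\kappa d_k(\kappa)\le C|\log h|$. So \eqref{eq:dyadic} is at most $C\ell^2h^{1/2}|\log h|$.

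\smallskip\noindent\emph{(ii) $k$ is not degenerate and $|k|\le h^{-3/5}$.} Here $\kappa d_k(\kappa)=\kappa^{-1/2}$ and
\[
(\ell+M)/|k|\le C(\ell/\Lambda+h^2|k|^3)\le C\ell^{-4/5}.
\]
Using \eqref{eq:A1} for $\kappa\le\ell^{3/5}$ and \eqref{eq:A2} for larger $\kappa$, we bound \eqref{eq:dyadic} by
\[
C\ell^{-1}\ell^{9/10}+C\ell\cdot\ell^{-3/10}\ell^{-4/5}\le C\ell^{-1/10}.
\]

\smallskip\noindent\emph{(iii) $|k|>h^{-3/5}$.} Again $\kappa d_k(\kappa)=\kappa^{-1/2}$. Using \eqref{eq:A3} for $\kappa\le\ell^3$ and $\Ac_\kappa\le C$ for larger $\kappa$, we obtain the bound $C\ell^{-1}+C\ell^{-1/2}$.
\end{proof}

\section{Energy conservation for Gauss methods}\label{sec:energy}

\subsection{Propagation of regularity}
The first bound below does not deteriorate with the number of steps.

\begin{proposition}\label{prop:reg}
If $N$ is admissible, then $\|W^n\|_Y\le\ell$ for $n\le N$. Moreover, for all $k$,
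\begin{equation}\label{eq:L2}
\max_{n\le N+1}\|\Box_ku^n\|_2+\max_{n\le N}\|\Box_kW^n\|_2\le C\ell^9\big(1+(N+1)h\big)\,\omega_k^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $n$. Lemma~\ref{lem:data}, \eqref{eq:Ybound} and Proposition~\ref{prop:split} give $\|W^0\|_Y\le C\le\ell$. Let $1\le n\le N$ and suppose that $\|W^m\|_Y\le\ell$ for $m<n$. By \eqref{eq:stage} and \eqref{eq:split},
\[
\sfK\one u^n=RW^{n-1}+ih(R\,\sfa\sfK-\sfF)f(W^{n-1}).
\]
So \eqref{eq:Ybound} and Lemma~\ref{lem:prod} give $\|\sfK\one u^n\|_Y\le C\ell$. Proposition~\ref{prop:split} yields the preliminary bound $\|W^n\|_Y\le C\ell$, which we now improve.

If $|k|<\Lambda$, then $\omega_k\le e$, and \eqref{eq:bern} gives
\[
\omega_k\|\Box_kW^n\|_\infty\le C\ell^{1/2}\|W^n\|_6\le\ell .
\]

If $|k|\ge\Lambda$, apply $\omega_k\Box_k$ to \eqref{eq:duhW}. In $L^\infty$, the first term is at most $C\ell^{3/2}\omega_k\|\Box_ku^0\|_2\le C$, because $R$ is unitary on $L^2$. The last term is at most $Ch\ell^9\le1$, by the preliminary bound. In the sum we use $\Box_k\sfF R^jf(W^m)=G^j_k*f_k(W^m)$ and \eqref{eq:prod}. This gives
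\[
\omega_k\|\Box_kW^n\|_\infty\le C+C\ell\,\Jc^n_k\Big[\Big(\sum_j\Sc[W_j^m]^2+\Vc\Big)_m\Big].
\]
Now $\Sc[W_j^m]\le|\Box_0u^m|+S^m_j$, where $S_j^m=|\Box_0(W_j^m-u^m)|+\Sc'[W_j^m]$. By \eqref{eq:local} and Lemma~\ref{lem:S},
\[
\|S^m_j\|_p^2\le C\ell^{-6/5+16\beta}\qquad(m<n).
\]
The exponents $p/2$ and $q=1/(2\beta)$ are conjugate. Hence \eqref{eq:kernelq} and \eqref{eq:param} give
\[
\Jc_k^n\big[\big((S^m_j)^2\big)_m\big]\le C\ell^{-1/5+16\beta}h^{-3\nu\beta}\le C\ell^{-1/10}.
\]
Proposition~\ref{prop:ray} gives the same bound for $|\Box_0u^m|^2+\Vc$. Therefore $\omega_k\|\Box_kW^n\|_\infty\le C\ell^{9/10}\le\ell$, which closes the induction.

Finally, \eqref{eq:prod} and Lemmas~\ref{lem:data} and~\ref{lem:S} give $\omega_k\|\Box_kf(W^m)\|_2\le C\ell^9$ for $m\le N$. Inserting this in \eqref{eq:duhu} and \eqref{eq:duhW} proves \eqref{eq:L2}.
\end{proof}

\subsection{Final estimates and energy conservation}
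For the low frequencies we use the classical theorem \cite{BG}, in the quantitative form of \cite[Theorems IX.3.1, IX.7.2, IX.7.5 and IX.7.6]{HLW}. The constants there are explicit in the coefficients of the method and do not involve the dimension.

\begin{proposition}[Classical backward error analysis]\label{prop:BG}
There are $c_1,C>0$, depending only on $s$, with the following property. Let $E$ be a finite-dimensional complex Hilbert space, regarded as a real symplectic space, and let $\varrho>0$. Let $H$ be a real polynomial on $E$. Suppose that its Hamiltonian vector field $X_H$, extended to the complexification of $E$, is bounded by $\Gamma$ on the ball of radius $\varrho+3$. If $h\Gamma\le c_1$, there is a real polynomial $\tilde H$ with $\tilde H(0)=H(0)$ such that
\begin{align*}
\|X_{\tilde H}(z)-X_H(z)\|&\le C\Gamma(h\Gamma)^{2s}&&\text{for }\|z\|\le\varrho+1,\\
\|\varphi_h^E(z)-\Phi^h_{\tilde H}(z)\|&\le Ch\Gamma e^{-c_1/(h\Gamma)}&&\text{for }\|z\|\le\varrho .
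\end{align*}
Here $\varphi^E_h$ is the Gauss method for $X_H$, and $\Phi^t_{\tilde H}$ is the flow of $X_{\tilde H}$.
\end{proposition}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}, and let $0<\eps\le1$ and $B\ge\|u^0\|_{H^1}$. There are $c=c(s,\sigma,\eps)>0$ and $h_0=h_0(s,\sigma,\eps,C_0,B)>0$ such that the following holds for every $h\le h_0$. If
\[
nh\le\exp(h^{-c})\qquad\text{and}\qquad\|u^m\|_{H^1}\le B\quad\text{for all }m<n,
\]
then the $s$-stage Gauss method defines $u^n$, and
\begin{equation}\label{eq:main}
|\Hc(u^n)-\Hc(u^0)|\le h^{2s-\eps},\qquad \|u^n\|_{H^3}\le h^{-\eps}.
\end{equation}
In the defocusing case the condition on $\|u^m\|_{H^1}$ is automatically satisfied with
\[
B^2=\Hc(u^0)+(1+\|V\|_\infty)\Nc(u^0)+1,
\]
so that \eqref{eq:main} holds for all $nh\le\exp(h^{-c})$.
\end{theorem}

\begin{proof}
Take $\alpha=\min\big(\frac1{200},\frac\eps{12s+7}\big)$ and $c=\alpha\beta/6$, and put $T=\exp(\ell^{\beta/5}/4)$. Then $T\ge\exp(h^{-c})$ for small $h$. Let $N$ be admissible with $(N+1)h\le T$. We prove the energy bound for $u^{N+1}$ together with $\|u^{N+1}\|_{H^3}\le\ell^5\le h^{-\eps}$. The first assertion then follows by induction on $N$.

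\smallskip\noindent\emph{(i) The high frequencies.} Let $\Pi$ be the Fourier projection onto $|\xi|\le\ell^2$. Then $(1-\Pi)\Box_k=0$ unless $|k|\ge\ell^2/2$. For such $k$ we have $\log\omega_k\ge\frac9{10}\ell^{\beta/5}$, that is, $\omega_k^{-5/6}\le T^{-3}$. By \eqref{eq:sum}, $\sum_k|k|^3\omega_k^{-1/6}\le C\ell^8$. So \eqref{eq:L2} gives
\begin{equation}\label{eq:tail}
\max_{n\le N+1}\|(1-\Pi)u^n\|_{H^3}+\max_{n\le N}\|(1-\Pi)W^n\|_{H^3}\le C\ell^{17}T^{-2}.
\end{equation}
Also $\|\Pi u^{N+1}\|_{H^3}\le C\ell^4(B+1)$. Hence $\|u^{N+1}\|_{H^3}\le\ell^5$.

\smallskip\noindent\emph{(ii) Reduction to finite dimensions.} Let $E$ be the complex span of the functions $z^n=\Pi u^n$, $n\le N+1$, and $Z^n_j=\Pi W_j^n$, $n\le N$. Equip $E$ with the $L^2$ norm, and let $\Pi_E$ be the orthogonal projection onto it. The Hamiltonian vector field of $H=\Hc|_E$ is $X_H=\Pi_EX$. On $E$ we have $\|Az\|_2\le\ell^4\|z\|_2$ and $\|z\|_\infty\le C\ell^3\|z\|_2$. So the linear and trilinear parts of $X_H$ have norm at most $C\ell^6$. Proposition~\ref{prop:BG} therefore applies with $\varrho=B+1$ and $\Gamma=C\ell^6$, whatever the dimension of $E$.

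Apply $\Pi_E=\Pi_E\Pi$ to \eqref{eq:rk}. We find that $z^n$, $Z_j^n$ and $z^{n+1}$ satisfy the Runge--Kutta equations for $X_H$, with each $X_H(Z^n_j)$ replaced by $X_H(Z_j^n)+e_j^n$, where
\[
e_j^n=-i\Pi_E\big(f(W_j^n)-f(\Pi W_j^n)\big).
\]
Both $W^n_j$ and $\Pi W^n_j$ are bounded by $C\ell^5$ in $L^\infty$, so \eqref{eq:tail} gives $\|e_j^n\|_2\le C\ell^{27}T^{-2}$. The stage equations on $E$ form a contraction with constant $Ch\Gamma$. Hence
\[
\|z^{n+1}-\varphi_h^E(z^n)\|_2\le Ch\ell^{27}T^{-2}.
\]

\smallskip\noindent\emph{(iii) The modified energy.} On the ball of radius $\varrho+1$, the function $\tilde H$ has Lipschitz constant $C\Gamma$, and $|\tilde H-H|\le C\Gamma(h\Gamma)^{2s}$. It is conserved by its own flow. Since $h\Gamma\le h^{1/2}$, we have $e^{-c_1/(h\Gamma)}\le T^{-2}$. Therefore
\[
|\tilde H(z^{n+1})-\tilde H(z^n)|\le C\Gamma\,\|z^{n+1}-\Phi^h_{\tilde H}(z^n)\|_2\le Ch\ell^{33}T^{-2}.
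\]
We sum this over $n\le N$. The energy $\Hc$ is Lipschitz on bounded subsets of $H^1$, so \eqref{eq:tail} allows us to replace $z^0$ and $z^{N+1}$ by $u^0$ and $u^{N+1}$. This yields
\[
|\Hc(u^{N+1})-\Hc(u^0)|\le Ch^{2s}\ell^{12s+6}+C\ell^{33}T^{-1}\le h^{2s-\eps},
\]
because $T$ grows faster than every power of $1/h$.

\smallskip\noindent\emph{(iv) The defocusing case.} If $\lambda=1$, then $\|u\|_{H^1}^2\le\Hc(u)+(1+\|V\|_\infty)\Nc(u)$. The mass is conserved, and by (iii) the energy has changed by at most $1$. Hence $\|u^{N+1}\|_{H^1}\le B$ for the stated value of $B$. So $N+1$ is admissible, and the induction continues up to time $T$.
\end{proof}

\begin{remark}
The exponent $c$ obtained here is small, and we do not claim that it is optimal. Nor do we know whether radial symmetry can be dropped when $\lambda=-1$. In that case a moving lump might accompany the slowest numerical waves, and Lemma~\ref{lem:mor} is not available to exclude it.
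\end{remark}

\section{Application to the stability of ground states}\label{sec:appl}

In \cite{BFG}, numerical ground states in one dimension are shown to be stable over polynomially long times under a CFL condition. For \eqref{eq:nls}, Theorem~\ref{thm:main} and the argument of Cazenave \& Lions \cite{CL} give exponentially long times without such a condition.

Let $\lambda=1$ and $\Omega>0$, and suppose that $-\Delta+V$ has an eigenvalue below $-\Omega$. Let $\mathcal G$ be the set of minimisers of $\mathcal E=\Hc+\Omega\Nc$ on $H^1$. Each $Q\in\mathcal G$ gives a standing wave $e^{i\Omega t}Q$ of \eqref{eq:nls}.

\begin{lemma}\label{lem:min}
The infimum of $\mathcal E$ is finite and negative. Every minimising sequence has a subsequence that converges in $H^1$ to an element of $\mathcal G$.
\end{lemma}

\begin{proof}
Since $|\int V|u|^2|\le\frac14\|u\|_4^4+\|V\|_2^2$, we have $\mathcal E(u)\ge\|\nabla u\|_2^2+\Omega\|u\|_2^2-\|V\|_2^2$. Small multiples of the eigenfunction make $\mathcal E$ negative. A minimising sequence is bounded, so a subsequence converges weakly in $H^1$. The term $\int V|u|^2$ is weakly continuous because $V$ decays, and the other terms are weakly lower semicontinuous. Hence the limit is a minimiser and each term converges. Convergence of $\|\nabla u\|_2$ and $\|u\|_2$ makes the convergence strong.
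\end{proof}

\begin{theorem}
For every $\eta>0$ there is $\delta>0$ with the following property. If \textup{(A1)} holds and $\operatorname{dist}_{H^1}(u^0,\mathcal G)\le\delta$, then for all sufficiently small $h$ the $s$-stage Gauss method satisfies
\[
\operatorname{dist}_{H^1}(u^n,\mathcal G)\le\eta\qquad\text{for}\quad nh\le\exp(h^{-c}),
\]
where $c>0$ depends only on $s$ and $\sigma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:min}, there is $\delta'>0$ such that $\mathcal E(u)\le\inf\mathcal E+2\delta'$ implies $\operatorname{dist}_{H^1}(u,\mathcal G)\le\eta$. As $\mathcal G$ is compact, we may choose $\delta$ so that $\mathcal E(u^0)\le\inf\mathcal E+\delta'$. Theorem~\ref{thm:main} with $\eps=1$ and conservation of mass give $\mathcal E(u^n)\le\mathcal E(u^0)+h$ on the stated time interval. It remains to take $h\le\delta'$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is also unconditional for radial focusing solutions below an explicit threshold. Let $C_*$ be the constant in $\|u\|_4^4\le C_*\|u\|_2\|\nabla u\|_2^3$, and put $y_*=4/(3C_*\|u^0\|_2)$. Suppose that
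\[
\|\nabla u^0\|_2<y_*,\qquad \Hc(u^0)+\|V\|_\infty\Nc(u^0)<y_*^2/3 .
\]
The function $g(y)=y^2-\frac12C_*\|u^0\|_2\,y^3$ satisfies $g(y_*)=y_*^2/3$ and $g(\|\nabla u^n\|_2)\le\Hc(u^n)+\|V\|_\infty\Nc(u^0)$. By \eqref{eq:main}, $\|\nabla u^n\|_2$ therefore avoids a fixed neighbourhood of $y_*$, and by \eqref{eq:local} it cannot jump across it. By induction, the hypothesis of Theorem~\ref{thm:main} holds with $B=\|u^0\|_2+y_*$.
\end{remark}

\end{document}
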